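\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
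\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Defect zero characters predicted by one element]{Defect zero characters\\ predicted by a single element}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that an element of prime order $q$ of a finite group $G$ normalises no
non-trivial $p$-subgroup. We show that $G$ has a $p$-block of defect zero if
$G$ is $p$-solvable, and, for all large $p$, if $q$ divides $p-1$ or $G$ does
not involve $\PSL_2(p)$. Malle, Navarro and Robinson needed the hypothesis for
all elements of order $q$. Under their stronger hypothesis we describe, for
arbitrary $p$ and $q$, the groups which have no block of defect zero.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $G$ is a finite group and $p$ is a prime. A character
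$\chi\in\Irr(G)$ has $p$-defect zero if $\chi(1)_p=|G|_p$. Robinson \cite{R83}
expressed the number of these characters as the rank of a matrix, but it
remains hard to tell from the structure of $G$ whether there are any. This is
Feit's Problem~VI in \cite[Ch.~IV]{F}.

\medskip

Let us call $x\in G$ \emph{anisotropic} if it normalises no non-trivial
$p$-subgroup of $G$. For odd $p$, Brauer and Fowler \cite[(5F)]{BF} proved that
one anisotropic involution forces a $p$-defect zero character. For $p=2$,
Robinson \cite{R11} proved the same for an anisotropic element of order~$3$,
and Gerhardt \cite{Ge} found all such elements in almost simple groups. For
general primes the closest result is due to Malle, Navarro and Robinson
\cite[Thm.~A]{MNR}: if a prime $q$ divides $|G|$ and \emph{every} element of
order $q$ is anisotropic, then $G$ has a $p$-defect zero character, provided
that $G$ is $p$-solvable or $q|(p-1)$. We show that for large $p$ one element
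is enough, as it is in the theorem of Brauer and Fowler.

\begin{thmA}
 There is an absolute constant $p_0$ with the following property. Let $p>p_0$,
 and suppose that $G$ has an anisotropic element of prime order $q$. If $q$
 divides $p-1$, or if $G$ does not involve $\PSL_2(p)$, then $G$ has a
 $p$-defect zero character.
\end{thmA}

When $q|(p-1)$, the hypothesis just says that the element normalises no
subgroup of order $p$, by \cite[Lemma~2.1]{MNR}. For $p$-solvable groups we need
no bound on $p$, and we obtain a count.

\begin{thmB}
 Let $p$ be any prime and let $G$ be $p$-solvable. Then the number of
 $p$-defect zero characters of $G$ is at least the number of conjugacy classes
 of anisotropic elements of prime order.
\end{thmB}

Under the hypothesis of \cite{MNR} we can treat all pairs of primes. We count
the Tits group as sporadic.

\begin{thmC}
 Let $p$ and $q$ be any primes such that $q$ divides $|G|$ and every element of
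 order $q$ is anisotropic. Suppose that $G$ has no $p$-defect zero character.
 Then $q\nmid p-1$, the group $\bar G=G/O_{p'}(G)$ is almost simple, and its
 socle $S$ satisfies one of:
 \begin{enumerate}
  \item[\rm(1)] $S$ is of Lie type in characteristic $p$, and $\bar G/S$ has no
   $p$-defect zero character;
  \item[\rm(2)] $p\le3$ and $S$ is alternating or sporadic; or
  \item[\rm(3)] $p=2$, $S=\PSL_2(q^f)$ and $\PGL_2(q^f)\le\bar G$.
 \end{enumerate}
\end{thmC}

All three cases occur, and Theorem~C contains \cite[Thm.~A]{MNR}. Theorems~A
and~C depend on the Classification of Finite Simple Groups, while Theorem~B
does not.

Theorem~A is sharp in two respects. For every $p$ and every prime $q\ge5$ not
dividing $p(p-1)$, the conclusion fails for some group involving $\PSL_2(p)$
(Example~\ref{ex:q}). It also fails for elements of composite order dividing
$p-1$, even in solvable groups (Example~\ref{ex:4}). We expect the case
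$q|(p-1)$ to hold for all $p$, but we have not proved this; see
Remark~\ref{rem:small}. The constant $p_0$ is effective, but we have not
computed it. We also leave open whether the condition on $\PSL_2(p)$ is needed
for $q=3$ and odd $p\equiv2\pmod3$.

The existence of one anisotropic element is not inherited by quotients, and it
allows many components, so the reduction in \cite{MNR} is not available. We
combine Clifford theory for twisted group algebras with the ideal spanned by
the class sums of defect zero, which also underlies \cite{T} and \cite{R83}. For
simple groups we then need many characters of defect zero rather than one. As
in \cite{Mi,Ma,MNR}, these come from tori of order prime to~$p$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}

We begin with what remains of our hypothesis modulo a normal $p'$-subgroup.
From now on $q$ is a prime different from $p$.

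\begin{lem}   \label{lem:lift}
 Let $x\in G$ be anisotropic with $x^q=1$, and let $N$ be a normal
 $p'$-subgroup of $G$. If $\bC_{G/N}(xN)$ is a $p'$-group, then $xN$ is
 anisotropic in $G/N$.
\end{lem}

\begin{proof}
Otherwise $x$ acts fixed-point-freely on a non-trivial abelian $p$-subgroup
$M/N$ of $G/N$. We obtain a contradiction by showing, by induction on $|N|$,
that any $x$ with $x^q=1$ acting in this way normalises a Sylow $p$-subgroup
of $M$.

Let $R$ be an $x$-invariant Sylow $q$-subgroup of $N$. By the Frattini argument
we may replace $M$ by $\bN_M(R)$. Then the $q'$-group $M/R$ has an
$x$-invariant Sylow $p$-subgroup, so we may assume that $N=R$. If
$\Phi(N)\ne1$, apply induction first to $M/\Phi(N)$ and then to the preimage of
the invariant Sylow subgroup so obtained. Thus we may assume that $N$ is
elementary abelian. Let $P$ be a Sylow $p$-subgroup of $M$. Passing to the
characteristic subgroup $[N,P]P$, we may assume that $\bC_N(P)=1$.

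Now the normaliser of $P$ in $M\langle x\rangle$ is a complement to $N$, so it
contains some $y\in Nx$ with $y^q=1$. As $y$ fixes no non-trivial character of
$P$, the $\FF_q\langle y\rangle$-module $N$ is free. Hence
$H^1(\langle y\rangle,N)=0$, and $x$ is $N$-conjugate to $y$.
\end{proof}

Let $k$ be an algebraically closed field of characteristic $p$, and let
$A=\bigoplus_{g\in G}k\hat g$ be a twisted group algebra of $G$. The group $G$
acts on $A$ by conjugation. We say that $g$ is \emph{$A$-regular} if $\hat g$
commutes with $\hat c$ for all $c\in\bC_G(g)$, that is, if $g$ lies in the
support of an element of $Z(A)$. A block of $A$ has \emph{defect zero} if it is
a simple algebra. For $A=kG$ these blocks correspond to the $p$-defect zero
characters.

We recall the usual Clifford theory. Let $N\trianglelefteq G$, let $A_N$ be the
corresponding subalgebra, and let $e$ be the idempotent of a defect zero block
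of $A_N$, with stabiliser $T$ in $G$. By the Skolem--Noether theorem,
\begin{equation}   \label{eq:cliff}
 eAe=eA_T=eA_N\otimes B,
\end{equation}
where the centraliser $B$ of $eA_N$ in $eA_T$ is a twisted group algebra of
$T/N$, whose component of degree $tN$ lies in $e\hat tA_N$. The map
$f\mapsto fe$ is a bijection from the block idempotents of $A$ with $fe\neq0$
to those of $B$. Corresponding blocks are Morita equivalent, so the bijection
preserves defect zero.

\begin{lem}   \label{lem:descent}
 In this situation let $N$ be a $p'$-group, and let $a\in Z(A)$ be supported on
 anisotropic elements whose order is $1$ or a prime. Then every element in the
 support of $ae\in Z(B)$ is anisotropic in $T/N$, and has the form $xN$ with
 $x\in T$ in the support of $a$.
\end{lem}

\begin{proof}
The second assertion is clear, as $e\in A_N$. Anisotropic elements have
centralisers of $p'$-order, so $a=\Tr_1^G(a_0)$ for some $a_0\in A$, where
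$\Tr$ denotes the relative trace. Put $a_1=\sum_g ea_0^ge\in eA_T$, with $g$
running over representatives of the cosets $gT$. Then
$$ae=\Tr_1^T(a_1)=\Tr_1^{T/N}(b),\qquad\text{where } b=\Tr_1^N(a_1)\in B.$$
The coefficient of $xN$ in such a trace is a multiple of the sum of the values
of a homomorphism $\bC_{T/N}(xN)\to k^\times$. So it vanishes if $p$ divides
the order of this centraliser. Now apply Lemma~\ref{lem:lift} to $T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $A$ be a twisted group algebra of $G$, and let $a\ne0$ be as in
Lemma~\ref{lem:descent}. We claim that $af\ne0$ for the idempotent $f$ of some
block of defect zero. This is clear if $G=1$. Otherwise $O_p(G)=1$, since $G$
has anisotropic elements, and so $N=O_{p'}(G)\ne1$. The algebra $A_N$ is
semisimple, and $ae\neq0$ for one of its block idempotents $e$. By
Lemma~\ref{lem:descent} we may apply induction to $ae\in Z(B)$, and the claim
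follows.

Taking $A=kG$, we see that the span of the class sums of anisotropic elements
of prime order embeds into the direct sum of the centres of the blocks of
defect zero. Each of these centres has dimension one.
\end{proof}

We next isolate what we need from simple groups. Let $S$ be non-abelian simple
with universal covering group $\hat S$. The twisted group algebras of $S$
correspond to the characters $\lambda\in\Irr(Z(\hat S))$ of $p'$-order, and
their blocks of defect zero correspond to the elements of
$$D(S,\lambda)=\{\chi\in\Irr(\hat S\mid\lambda):\chi(1)_p=|S|_p\}.$$
Let $C(S)$ be the set of $S$-classes of elements $y\in\Aut(S)$ of order $q$
with $p\nmid|\bC_S(y)|$. The stabiliser $O$ of $\lambda$ in $\Out(S)$ acts on
both sets. We call $S$ \emph{ample} (for $p$ and $q$) if for every $\lambda$
one of the following holds:
\begin{enumerate}
 \item[(a)] some $O$-invariant subset of $D(S,\lambda)$ maps $O$-equivariantly
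  onto $C(S)$; or
 \item[(b)] $\Out(S)$ has a normal $p$-complement, and $O$ has at least
  $|C(S)|$ orbits on $D(S,\lambda)$ with stabilisers of $p'$-order.
\end{enumerate}

If $E=S_1\times\cdots\times S_n\trianglelefteq G$, with non-abelian simple
factors of order divisible by $p$, then an anisotropic element $x$ of order $q$
normalises each $S_i$. Indeed, otherwise it would normalise
$P\times P^x\times\cdots\times P^{x^{q-1}}$ for a Sylow $p$-subgroup $P$ of
$S_i$. So $x$ induces on $S_i$ an automorphism $x_i$ of order $q$, which is
anisotropic in $\Aut(S_i)$ as far as subgroups of $S_i$ are concerned. We call
such automorphisms anisotropic too.

\begin{prop}   \label{prop:colour}
 Suppose that $E=F^*(G)$ is a direct product of ample simple groups $S_i$ of
 order divisible by $p$, and that $G$ has an anisotropic element $x$ of order
 $q$. Then every twisted group algebra $A$ of $G$ has a block of defect zero.
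\end{prop}

\begin{proof}
As the $S_i$ are perfect, $A_E=\bigotimes_iA_{S_i}$. Let $D_i$ be the set of
defect zero blocks of $A_{S_i}$, and let $C_i=C(S_i)$. The group $H=G/E$ acts
on $\prod_iD_i$ and on $\prod_iC_i$. The stabiliser $H_i$ of the index $i$ acts
on $D_i$ and $C_i$ through its image $O_i$ in $\Out(S_i)$, a solvable group.
By \eqref{eq:cliff} it suffices to find a point of $\prod_iD_i$ with
$p'$-stabiliser in $H$, for then $B$ is semisimple. There is such a point in
$\prod_iC_i$: since $\bC_G(E)=1$, the stabiliser of $(x_i^{S_i})_i$ is
$\bC_G(x)E/E$.

We first modify the sets $C_i$, keeping their sizes and the existence of a
point with $p'$-stabiliser. Let $U_i\trianglelefteq O_i$ be $p'$-subgroups,
permuted by $H$, such that $[U_i,U_i]$ acts trivially on $C_i$. For each orbit
of $U_i$ on $C_i$, the permutation module over $k$ is a multiplicity-free sum
of one-dimensional $U_i$-modules. Let $C_i'$ be the set of all these lines in
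$kC_i$. Then $|C_i'|=|C_i|$, the group $U_i$ acts trivially on $C_i'$, and
$$k\Big[\prod_iC_i\Big]=\bigotimes_ikC_i=\bigoplus_{c\in\prod_iC_i'}kv_c,$$
where $H$ permutes the lines $kv_c$ as it permutes the points $c$. The element
$\nu=\sum_{h\in H}h$ does not annihilate this module, because $\prod_iC_i$ has a
point with $p'$-stabiliser. So $\nu v_c\ne0$ for some $c$. If $\mu$ is the
character of the stabiliser $H_c$ on $kv_c$, this gives
$\sum_{h\in H_c}\mu(h)\ne0$ in $k$. Hence $H_c$ is a $p'$-group, and we may
replace the $C_i$ by the $C_i'$.

Apply this repeatedly along the derived series of $O_{p'}(O_i)$ for the indices
$i$ at which (b) holds, taking $U_i=1$ at the others. We reach sets $C_i$ on
which $O_{p'}(O_i)$ acts trivially whenever (b) holds. For such $i$, an
$O_i$-orbit on $D_i$ with $p'$-stabilisers maps equivariantly onto
$O_i/O_{p'}(O_i)$, and hence onto any orbit on $C_i$. By (b) there are enough
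orbits to cover $C_i$. So now, for every $i$, some invariant subset
$D_i'\subseteq D_i$ maps $H_i$-equivariantly onto $C_i$. Choosing these maps
for one index in each $H$-orbit and transporting them, we obtain an
$H$-equivariant surjection $\prod_iD_i'\to\prod_iC_i$. Any preimage of a point
with $p'$-stabiliser has $p'$-stabiliser.
\end{proof}

We can now prove Theorem~A, using three results on simple groups which are
established in Section~\ref{sec:simple}. We write $\PSL_n^\eps(Q)$ for
$\PSL_n(Q)$ if $\eps=1$ and for $\operatorname{U}_n(Q)$ if $\eps=-1$, and
similarly for $\GL$ and $\SL$.

\begin{proof}[Proof of Theorem A]
By \cite[(5F)]{BF} we may assume that $q$ is odd. We prove more generally that
a twisted group algebra $A$ of $G$ has a block of defect zero if there is an
$A$-regular anisotropic element $x$ with $x^q=1$. Take a counterexample with
$|G|$ minimal. Then $G$ is not a $p'$-group, so $x\ne1$, and $O_p(G)=1$.
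Lemma~\ref{lem:descent}, applied to the class sum of $x$, and minimality give
$O_{p'}(G)=1$. Thus $F^*(G)=S_1\times\cdots\times S_n$ with simple groups $S_i$
of order divisible by $p$, on which $x$ induces anisotropic automorphisms
$x_i$.

No $S_i$ is $\PSL_m^\eps(Q)$ with $p|(m,Q-\eps)$. If $q|(p-1)$ this is
Lemma~\ref{lem:diag}. Otherwise it holds because $\SL_p^\eps(Q)$ contains the
normaliser of an extraspecial group $p^{1+2}$, which involves $\PSL_2(p)$
\cite[\S4.6]{KL}. Let $E_0$ be the product of those $S_i$ that are of Lie type
in characteristic $p$. By Theorem~\ref{thm:ample} and
Proposition~\ref{prop:colour}, $E_0\neq1$. So $G$ involves $\PSL_2(p)$, whence
$q|(p-1)$, and Proposition~\ref{prop:defchar} applies to the factors
$S_i=\PSL_q(Q)$ of $E_0$.

The algebra $A_{S_i}$ corresponds to a character $\lambda$ of $Z(\SL_q(Q))$.
As $x$ is $A$-regular, Proposition~\ref{prop:defchar}(3) forces $\lambda=1$.
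Hence $A_{E_0}\cong kE_0$. Let $e$ be the block idempotent of the product of
the Steinberg characters. It is $G$-invariant, so \eqref{eq:cliff} yields a
twisted group algebra $B$ of $G/E_0$. We show that $\bar x=xE_0$ is anisotropic
and $B$-regular, which contradicts minimality.

If $x^g\in xE_0$, then by Proposition~\ref{prop:defchar}(2) some
$E_0$-conjugate of $x^g$ acts on $E_0$ as $x$ does. This conjugate equals $x$,
since $Z(E_0)=1$. Thus $\bC_G(x)$ maps onto $\bC_{G/E_0}(\bar x)$, which is
therefore a $p'$-group. So a $p$-subgroup $\bar P$ normalised by $\bar x$
satisfies $\bar P=[\bar P,\bar x]$. The elements of $G$ inducing inner-diagonal
automorphisms on all factors of $E_0$ form a normal subgroup $M$ containing
$x$, and $M/E_0\bC_G(E_0)$ is a $q$-group. Hence $\bar P$ lies in
$E_0\bC_G(E_0)/E_0\cong\bC_G(E_0)$, and $\bar P=1$ as $x$ is anisotropic.

Finally write $e\hat g=m_g\otimes b_g$ according to \eqref{eq:cliff}. Up to a
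scalar, $m_x$ is the tensor product of the actions of the $x_i$ on the
Steinberg modules of the groups $\PGL_q(Q)$. The $x_i$ are regular semisimple,
so these actions have trace $\pm1$, and the matrix $m_x$ has non-zero trace.
Let $c\in\bC_G(x)$, and suppose that $b_c$ conjugates $b_x$ to $\mu b_x$. As
$\hat c$ commutes with $\hat x$, the matrix $m_c$ conjugates $m_x$ to
$\mu^{-1}m_x$. Comparing traces gives $\mu=1$. So $\bar x$ is $B$-regular.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $N=O_{p'}(G)$. If $N$ contained an element of order $q$, then
Lemma~\ref{lem:descent} would give a block of $kN$ for which $T/N$ is a
$p'$-group, and so a block of defect zero of $G$ (this is Tsushima's theorem
\cite{T}). So $q$ divides $|\bar G|$. For a $p$-subgroup $R$ of $G$, the group
$\bN_G(R)$ maps onto $\bN_{\bar G}(RN/N)$, so $\bar G$ inherits all our
hypotheses. We continue as in \cite{MNR}. A minimal normal subgroup $S$ of
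$\bar G$ is non-abelian of order divisible by $p$. By the Frattini argument
$q\nmid|\bar G:S|$, so $q$ divides $|S|$. As $\bar G$ has no element of order
$pq$, the group $S$ is simple and $\bC_{\bar G}(S)\le O_{p'}(\bar G)=1$. Now
Theorem~\ref{thm:almost} completes the proof.
\end{proof}

\begin{exmp}   \label{ex:q}
 Let $q\ge5$ be a prime not dividing $p(p-1)$, and let $m\geq2$ be the order of
 $p$ modulo $q$. Put $S=\PSL_2(p^{m/2})$ if $m$ is even, and $S=\PSL_m(p)$ if
 $m$ is odd. The elements of order $q$ in $S$ lie in no proper parabolic
 subgroup, so they are anisotropic by the Borel--Tits theorem. They form
 $(q-1)/2$, respectively $(q-1)/m$, classes, so we can choose two non-conjugate
 ones, $y_1$ and $y_2$. Let $G=S\wr C_p$ and $x=(y_1,y_2,\ldots,y_2)\in S^p$.
 A $p$-subgroup normalised by $x$ meets $S^p$ trivially, hence centralises
 $x$, hence is trivial. So $x$ is anisotropic. But the only defect zero
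 character of $S^p$ is the product of the Steinberg characters, and it is
 $G$-invariant. So $G$ has no $p$-defect zero character.
\end{exmp}

\begin{exmp}   \label{ex:4}
 Let $p\equiv1\pmod4$, let $K$ be the affine group of a field $\FF_{2^m}$ with
 $p|(2^m-1)$, and let $t\in K$ be a non-trivial translation. Then $t$ is
 anisotropic in $K$, and $K$ has exactly one defect zero character $\theta$.
 Let $G=K\wr D_{2p}$, where the dihedral group permutes the coordinates
 $i\in\FF_p$. The only defect zero character $\theta^{\otimes p}$ of $K^p$
 extends to $G$, and $D_{2p}$ has no defect zero character, so $G$ has none.
 Let $x=by$, where $y$ is the permutation $i\mapsto-i$, and $b\in K^p$ has
 entry $t$ for $0\le i<p/2$ and entry $1$ elsewhere. Then
 $x^2=(1,t,\ldots,t)$, so $x$ has order~$4$. If $x$ normalises a $p$-subgroup
 $R$, then each projection of $R\cap K^p$ is normalised by $t$, so
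 $R\cap K^p=1$. Then $R$ centralises $x^2$, so it fixes the coordinate $0$, and
 $R=1$. Thus $x$ is anisotropic of order dividing $p-1$.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost Simple Groups}   \label{sec:simple}

\begin{thm}   \label{thm:ample}
 There is a constant $p_0$ such that for all primes $p>p_0$ and all odd primes
 $q\ne p$, every non-abelian simple group $S$ of order divisible by $p$ is
 ample, unless
 \begin{enumerate}
  \item[\rm(1)] $S$ is of Lie type in characteristic $p$, or
  \item[\rm(2)] $S=\PSL_n^\eps(Q)$ with $p|(n,Q-\eps)$.
 \end{enumerate}
\end{thm}

We first examine the two excluded families when $q|(p-1)$. We then treat the
alternating groups, and finally the groups of Lie type, where there are two
cases. For most $q$ we obtain condition~(a) by passing to the dual group. For
the remaining $q$ there are few classes of elements of order $q$, and
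condition~(b) follows by counting.

For $S$ of Lie type in characteristic $\ell$ we write $S=L/Z(L)$ with
$L=\bL^F$, where $\bL$ is simple and simply connected of rank $r$ and $F$ is a
Steinberg endomorphism. Let $Q$ be the absolute value of the eigenvalues of
$F$ on the cocharacter lattice, and let $z=|Z(L)|$. The group $\tilde S$ of
inner-diagonal automorphisms contains $S$ with index $z$, and
$\Aut(S)=\tilde S\rtimes\Gamma$, where $\Gamma$ consists of the field and graph
automorphisms. Every maximal torus of $\tilde S$ covers $\tilde S/S$, so the
semisimple classes of $\tilde S$ are single $S$-classes. Each coset of
$\tilde S$ other than $\tilde S$ itself contains boundedly many
$\tilde S$-classes of elements of a given odd prime order. These are field,
graph-field or graph automorphisms, and each centralises an element of order
$\ell$ in $S$; see \cite[Prop.~4.9.1, Prop.~4.9.2, Table~4.7.3A]{GLS}.

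\begin{prop}   \label{prop:defchar}
 Let $q$ be an odd prime dividing $p-1$. Let $S$ be of Lie type in
 characteristic $p$, with an anisotropic automorphism $x$ of order $q$. Then:
 \begin{enumerate}
  \item[\rm(1)] $S=\PSL_q(Q)$, and $x$ is a regular semisimple element of
   $\PGL_q(Q)\setminus S$;
  \item[\rm(2)] all anisotropic automorphisms of order $q$ in $xS$ are
   $S$-conjugate; and
  \item[\rm(3)] there is $g\in\SL_q(Q)$ whose commutator with a preimage
   $\tilde x\in\GL_q(Q)$ of $x$ generates $Z(\SL_q(Q))$.
 \end{enumerate}
\end{prop}

\begin{proof}
As $x$ centralises no element of order $p$, it lies in $\tilde S$, and its
connected centraliser $\bT$ in the adjoint algebraic group is a torus. A
regular semisimple element of an adjoint group has order at least the Coxeter
number $h$, so $q\ge h\ge r+1$.

On the cocharacter lattice $Y$ of $\bT$ we have $F=Q\tau$ with $\tau$ of finite
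order. A non-zero vector fixed by $\tau$ would define a proper $F$-stable
parabolic subgroup containing $x$, and $x$ would normalise its unipotent
radical. So there is no such vector. However, $Q\equiv1\pmod q$, so $x$ gives
a non-zero fixed vector of $\tau$ on $Y/qY$. Hence $q$ divides the order of
$\tau$, and $r\ge q-1$. Therefore $q=h=r+1$, and the type is $A_{q-1}$. The
characteristic polynomial of $\tau$ is $\Phi_q$ or $\Phi_{2q}$. It vanishes at
$1$ modulo $q$, so it is $\Phi_q$. Thus $\tau$ has odd order, $S=\PSL_q(Q)$,
and $\bT^F$ is a Singer torus.

It follows that $\tilde x$ has irreducible characteristic polynomial $t^q-c$,
with $c=\det\tilde x\in\FF_Q^\times$. This gives (1), and also (2), since the
coset $xS$ determines $c$ modulo $q$th powers. If $\omega\in\FF_Q^\times$ has
order $q$, then $\omega\tilde x$ has the same characteristic polynomial as
$\tilde x$. So it is conjugate to $\tilde x$ by an element of $\GL_q(Q)$, which
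we can adjust by the Singer torus to have determinant~$1$. This is (3).
\end{proof}

\begin{lem}   \label{lem:diag}
 Let $q$ be an odd prime dividing $p-1$. If $p|(n,Q-\eps)$, then
 $S=\PSL_n^\eps(Q)$ has no anisotropic automorphism of order $q$.
\end{lem}

\begin{proof}
We have $n\ge p>2q$. A field automorphism centralises a subgroup $\fA_n$. An
element of order $q$ in $\tilde S$ lifts to $\tilde x\in\GL_n^\eps(Q)$ with
$\tilde x^q$ scalar. The natural module is a direct sum, orthogonal in the
unitary case, of cyclic $\tilde x$-submodules. These have dimension at most
$q$, so there are at least three of them. The elements acting on each summand
as a $p$th root of unity thus form a group of order at least $p^3$, which
yields an element of order $p$ in $\bC_S(x)$.
\end{proof}

For the alternating groups we use sums of squares to construct cores, as was
done for the existence problem in \cite{GO,Ki}.

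\begin{prop}   \label{prop:alt}
 If $p$ is large enough and $q$ is odd, then $\fA_n$ is ample for all $n\ge p$.
\end{prop}

\begin{proof}
An element of order $q$ with $p'$-centraliser has fewer than $p$ fixed points.
So there are at most $p/3+1$ possible cycle types, of which at most one splits
in $\fA_n$. Thus $|C(\fA_n)|\le p$. Each $p$-core of size $n$ gives an
$\fS_n$-orbit of defect zero characters of $\fA_n$, and only conjugate
partitions give the same orbit. Distinct $\bar p$-cores (bar cores) give
distinct orbits of faithful defect zero characters of $2.\fA_n$. So for
condition~(b) it is enough to find $2p$ cores of each kind.

By \cite{GKS} and \cite{Ol}, the $p$-cores and the $\bar p$-cores are in
bijection with the integer vectors $(a_0,\ldots,a_{p-1})$ of sum zero and with
the integer vectors $(a_1,\ldots,a_{(p-1)/2})$, respectively. Their sizes are
$$\sum_i\Big(\frac p2a_i^2+ia_i\Big)\qquad\text{and}\qquad
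  \sum_i\Big(\frac p2a_i(a_i-1)+ia_i\Big).$$
In both cases four consecutive entries $(a,-a,-a,a)$ contribute $2pa^2$. By the
four squares theorem, the entries $a_1,\ldots,a_{16}$ can contribute any
non-negative multiple of $2p$. It remains to obtain the integer $m$ with
$m\equiv n\pmod{2p}$ and $p\le m<3p$ from the entries with $i>16$.

For $p$-cores, put $1$ in positions $i_1,i_2$ and $-1$ in positions $i_3,i_4$,
where $i_1+i_2-i_3-i_4=m-2p$. For $\bar p$-cores, an entry $\pm1$ in position
$i$ contributes $i$ or $p-i$. So we need four integers in $[17,p-17]$ with sum
$m$, no two of which are equal or have sum $p$. Each of the two equations has
at least $cp^3$ solutions in the allowed range, for an absolute constant $c>0$
and large $p$. Only $O(p^2)$ of them use a position twice.
\end{proof}

Now let $S$ be of Lie type in characteristic $\ell\ne p$, and let
$L^*=\bL^{*F}$ be dual to $L$. We use the following properties of the Lusztig
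series $\cE(L,s)$, for semisimple $s\in L^*$; see \cite[Ch.~2]{GM},
\cite[\S4]{NT} and \cite[Prop.~7.2]{Ta}.
\begin{enumerate}
 \item[(L1)] The degrees in $\cE(L,s)$ are divisible by
  $|L^*:\bC_{L^*}(s)|_{\ell'}$.
 \item[(L2)] There is an isomorphism $L^*/[L^*,L^*]\to\Irr(Z(L))$ such that the
  characters in $\cE(L,s)$ lie over the image of $s$.
 \item[(L3)] Diagonal automorphisms stabilise each series. For
  $\sigma\in\Gamma$ with dual $\sigma^*$, the map $\chi\mapsto\chi\circ\sigma$
  sends $\cE(L,s)$ to $\cE(L,\sigma^*(s))$.
\end{enumerate}

\begin{prop}   \label{prop:dual}
 Suppose that $q\nmid2\ell z$, and let $C_0$ be the set of classes in $C(S)$
 that are contained in $S$. Let $\lambda\in\Irr(Z(L))$ have $p'$-order, with
 stabiliser $O$ in $\Out(S)$. Then some $O$-invariant subset of $D(S,\lambda)$
 maps equivariantly onto $C_0$.
\end{prop}

\begin{proof}
Let $C^*$ be the set of classes of elements of order $q$ in $L^*$ whose size is
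divisible by $|S|_p$. Let $\Out(S)$ act on $C^*$ as it does on the Lusztig
series. Unless the type is $B_r$ or $C_r$ with $r\ge3$, we may identify $L^*$
with $\tilde S$, and this identifies $C^*$ with $C_0$. In the remaining types,
the eigenvalues different from $1$ give a bijection between the classes of
elements of order $q$ in $\operatorname{Sp}_{2r}(Q)$ and in
$\operatorname{SO}_{2r+1}(Q)$. It preserves class sizes and commutes with field
automorphisms. So again we have a bijection $C^*\to C_0$.

Diagonal automorphisms act trivially on both sets. By (L3), the two actions of
$\Gamma$ differ by an automorphism $\dagger$ of $\Gamma$. Either $\Gamma$ is
cyclic, or $\Gamma=\langle\phi\rangle\times\Delta$ with $\phi$ a field
automorphism and $\Delta\cong\fS_2$ or $\fS_3$, in which case $\dagger$ inverts
$\phi$ and fixes $\Delta$. In either case $\dagger$ maps each subgroup
$\Lambda\le\Gamma$ to a conjugate. Indeed, in the second case, if $\Lambda$ is
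abelian then $\dagger$ acts on it as inversion followed by a conjugation.
Otherwise $\Lambda\ge\fA_3$, and $\dagger$ inverts $\Gamma/\fA_3$. Hence
$C^*\cong C_0$ as $\Out(S)$-sets.

Let $D'$ be the union of the series $\cE(L,s)$ such that $s$ maps to $\lambda$
in (L2) and the class of its $q$-part $s_q$ lies in $C^*$. By (L1),
$D'\subseteq D(S,\lambda)$. Sending $\cE(L,s)$ to the class of $s_q$ defines an
$O$-equivariant map $D'\to C^*$. It is surjective: if the class of $y$ lies in
$C^*$, then, as $q\nmid z$, a maximal torus containing $y$ has a $q'$-element
$t$ mapping to $\lambda$, and we can take $s=yt$.
\end{proof}

\begin{prop}   \label{prop:count}
 Suppose that $p\ge5$ and $p\nmid\ell z$, and that $q$ is odd and divides
 $\ell|\Out(S)|$. If $|S|$ exceeds an absolute constant, then condition~{\rm(b)}
 holds for all $\lambda$.
\end{prop}

\begin{proof}
We may assume that $L=\hat S$. The group $\Out(S)$ has a normal $p$-complement.
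Put $X=Q^r$. Then $X$ tends to infinity with $|S|$, and $r$, $z$ and $|\Gamma|$
are $O(\log X)$. We show that $|C(S)|\le X^{2/3+o(1)}$, while there are at
least $X^{1-o(1)}$ orbits as in (b). All estimates are uniform in $p$, $q$ and
$\lambda$.

\smallskip
\emph{The upper bound.} Each $\tilde S$-class splits into at most $z$ classes
under $S$, and there are $O(|\Gamma|)$ classes of elements of order $q$ outside
$\tilde S$. So it suffices to count $\tilde S$-classes in $\tilde S$. If
$q=\ell$, these are unipotent. By their parametrisation through partitions in
the classical types, there are $e^{O(\sqrt r)}=X^{o(1)}$ of them.

Let $q\ne\ell$. The adjoint algebraic group has at most $q^r$ classes of
elements of order $q$, and each contains at most $z$ classes of $\tilde S$. If
$r\le8$, then $q^r\le|\Out(S)|^8=X^{o(1)}$. If $r>8$, write $Q=\ell^f$. Then
either $q|f$, so that $q\le f\le Q^{2/3}$ and $q^r\le X^{2/3}$, or the type is
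$A_r$ and $q|z$. In the last case $q\le r+1$ and $q\le Q+1$. Counting
multiplicities of eigenvalues, we may replace $q^r$ by $\binom{r+q}{q-1}$. This
is at most $2\cdot4^r\le2X^{2/3}$ if $Q\ge8$, and it is $O(r^6)$ if $Q<8$.

\smallskip
\emph{The lower bound.} The group $L^*$ has maximal tori of the following
orders, where $\Phi_i$ stands for $\Phi_i(Q)$:
$$\begin{array}{l|ll}
 A_{n-1}^\eps& (Q^n-\eps^n)/(Q-\eps)& Q^{n-1}-\eps^{n-1}\\
 B_r,\,C_r\ (r\text{ odd})& Q^r+1& Q^r-1\\
 B_r,\,C_r\ (r\text{ even})& Q^r+1& (Q^{r-1}+1)(Q+1)\\
 D_r\ (r\text{ odd})& (Q^{r-1}+1)(Q+1)& Q^r-1\\
 D_r\ (r\text{ even})& (Q^{r-1}+1)(Q+1)& (Q^{r-1}-1)(Q-1)\\
 {}^2D_r& Q^r+1& (Q^{r-1}+1)(Q-1)\\
 G_2& \Phi_3& \Phi_6\\
 {}^3D_4& \Phi_{12}& \Phi_3^2\\
 F_4& \Phi_8& \Phi_{12}\\
 E_6& \Phi_9& \Phi_3\Phi_{12}\\
 {}^2E_6& \Phi_{18}& \Phi_6\Phi_{12}\\
 E_7& Q^7+1& Q^7-1\\
 E_8& \Phi_{15}& \Phi_{30}
\end{array}$$
In types ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$ take the two tori of coprime orders
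with product $\Phi_8$, $\Phi_{12}$ and $\Phi_{24}$, respectively. In each case
the common prime divisors of the two orders divide $6z$. Let $T=\bT^F$ be the
first torus if its order is prime to $p$, and the second otherwise. Then
$p\nmid|T|$ and $|T|\ge X^{1-o(1)}$. Let $T_\lambda$ be the set of the $|T|/z$
elements of $T$ which map to $\lambda$ in (L2). We claim that the elements
$s\in T_\lambda$ with $p\nmid|\bC_{L^*}(s)|$ meet at least $X^{1-o(1)}$ classes
of $\bL^*$. Note that $|\bC_{L^*}(s):\bC_{\bL^*}^\circ(s)^F|$ divides $z$, so
only the connected centraliser matters.

If $r\le8$, then all but $O(X/Q)$ elements of $T$ are regular, and the Weyl
group $W$ of $\bT$ has bounded order. The claim follows.

If $r>8$, let $u$ be a Zsigmondy prime for the largest factor $Q^m\pm1$
displayed in $|T|$. Then $u\nmid z$, and $T$ has a unique subgroup
$\langle y\rangle$ of order $u$. The eigenvalues of $y$ show that it is
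regular, except for the second torus in types $B_r$ and $C_r$ with $r$ even.
There $\bC_{\bL^*}^\circ(y)^F$ has order $(Q^{r-1}+1)Q(Q^2-1)$, which is prime
to $p$ because $p|(Q^r+1)$. So $\bC_{L^*}(y)$ is always a $p'$-group. At least
half of the elements of $T_\lambda$ have order divisible by $u$, and their
centralisers lie in $\bC_{L^*}(y)$. If two of them are conjugate in $\bL^*$,
they are conjugate under $\bN_W(\langle y\rangle)$. Now $|\bC_W(y)|\le2(r+1)$.
Moreover, the action of $w\in\bN_W(\langle y\rangle)$ on $\langle y\rangle$ is
determined by the image under $w$ of one root which is non-trivial on $y$. So
$|\bN_W(\langle y\rangle)|=O(r^3)$, and the claim follows.

Since $p\ge5$, the group $\Gamma$ has at most one subgroup of order $p$. If it
exists, it is induced by a Steinberg endomorphism $F_0$ with $F_0^p=F$. Only
$X^{1/p}$ semisimple classes of $\bL^*$ are stable under the dual of $F_0$
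\cite[Thm.~3.7.6]{Ca}, and we discard them. For each remaining class choose $s$
as in the claim and a character in $\cE(L,s)$. By (L1) and (L2) it lies in
$D(S,\lambda)$. By (L3), and as $p\nmid z$, its stabiliser in $O$ is a
$p'$-group, and at most $|\Gamma|$ of the chosen characters lie in one
$O$-orbit. This gives $X^{1-o(1)}$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
Choose $p_0\geq5$ larger than the constants in Propositions~\ref{prop:alt}
and~\ref{prop:count}, and larger than all prime divisors of the orders of the
sporadic groups and of the groups with an exceptional Schur multiplier. We may
then assume that $S$ is of Lie type with $p\nmid\ell z$ and $L=\hat S$. If $q$
divides $\ell|\Out(S)|$, apply Proposition~\ref{prop:count}. Otherwise
$C(S)=C_0$, and Proposition~\ref{prop:dual} gives condition~(a).
\end{proof}

\begin{rem}   \label{rem:small}
 The bound on $p$ enters the proof of Theorem~A only through
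 Theorem~\ref{thm:ample}. If $q|(p-1)$ and $p\le p_0$, then $C(\fA_n)$ is empty
 for $n\ge p(q+1)$, and Propositions~\ref{prop:dual} and~\ref{prop:count} still
 cover all but finitely many groups of Lie type. So there is a finite set of
 simple groups such that any counterexample with $q|(p-1)$, for any $p$, must
 involve one of its members. We have not examined these groups.
\end{rem}

Our last result completes the proof of Theorem~C.

\begin{thm}   \label{thm:almost}
 Let $G$ be almost simple with socle $S$ of order divisible by $q$. Suppose
 that every element of order $q$ is anisotropic and that $G$ has no $p$-defect
 zero character. Then $q\nmid p-1$, and one of {\rm(1)--(3)} of Theorem~C holds
 with $\bar G=G$.
\end{thm}

\begin{proof}
By \cite[(5F)]{BF}, $q$ is odd. Suppose that $S$ is of Lie type in
characteristic $p$. The Steinberg character extends to $G$ \cite{F93}, so (1)
follows from Gallagher's theorem. Also $q\nmid p-1$ by
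Proposition~\ref{prop:defchar}(1). In cases (2) and (3), $q\nmid p-1$ holds
because $q$ is odd.

No defect zero character of $S$ can have a $p'$-stabiliser in $G/S$. Now $S$
has a defect zero character unless $p\le3$ and $S$ is alternating or sporadic
\cite[Cor.~2]{GO}, and the latter groups have outer automorphism groups of
$2$-power order. So if (1) and (2) fail, then $S$ is of Lie type in
characteristic $\ell\ne p$, and $p$ divides $|G:S|$. Every class of elements of
order $q$ in $S$ has a $p'$-stabiliser in $G/S$, so none of them is
$\Aut(S)$-stable. By Proposition~\ref{prop:dual} with $\lambda=1$, $q$ divides
$\ell z$.

If $q|z$, then there is a stable class. For $S=\PSL_n^\eps(Q)$ take the class
of a permutation matrix with $n/q$ cycles of length $q$. In types $E_6$ and
${}^2E_6$, where $q=3$, take the unique class of elements of order $3$ in a
long root subgroup $\SL_2(Q)$. Hence $q=\ell$.

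The non-trivial elements in the root subgroup of the highest root lie in one
class, which is $\Aut(S)$-stable, unless $S$ is symplectic or $G_2(3^f)$. In
those cases they lie in an $\Aut(S)$-orbit of two classes, so $p=2$. They
centralise an involution of $S$ unless $S=\PSL_2(Q)$, with $Q=q^f$. In this
last case both classes are stable under the field automorphisms. So a Sylow
$2$-subgroup of $G/S$ has order $2$. It is generated by the diagonal
automorphism $\delta$, which gives (3), or by $\delta\sigma$ with $\sigma$ a
field automorphism of order $2$.

Suppose the latter. Then $Q\equiv1\pmod8$, and the characters of $S$ of degree
$Q-1$ have $2$-defect zero. They are $\delta$-invariant, and are labelled by
the pairs $\{\theta,\theta^{-1}\}$ of non-trivial characters of a cyclic group
of odd order $(Q+1)/2$. None is $\sigma$-invariant, because
$\theta^{\sqrt Q}=\theta^{\pm1}$ would give $\theta=\theta^Q=\theta^{-1}$. So
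they have stabilisers of odd order in $G/S$, a contradiction.
\end{proof}

\begin{exmp}
 Case (1) of Theorem~C occurs for every $p$: extend $\PSL_2(p^p)$ by its field
 automorphisms, and let $q$ be a Zsigmondy prime divisor of $p^{2p}-1$.
 Case~(2) occurs for $\fA_7$ with $p=3$ and $q=7$, and for the examples with
 $p=2$ given in \cite{MNR}. Case~(3) occurs for $\PGL_2(q)$ with $q\ge5$. Its
 $2$-local subgroups are dihedral of order prime to $q$ or isomorphic to
 $\fS_4$, and its character degrees are $1$, $q$ and $q\pm1$.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
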